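\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\uB}{\underline B}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[All moments of automorphic random multiplicative sums]
{All moments of automorphic random multiplicative function sums}
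\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of magnitude of every nonnegative moment of the partial sums
of a random multiplicative function of bounded degree, assuming only that its
values at primes are centered and not identically zero. This removes the
unit-variance hypothesis, the prime-square hypothesis and the restriction to low
moments from a theorem of Leung. The estimate is uniform across all phase
transitions in the exponent. It yields a necessary and sufficient condition for
Harper's order of magnitude and, with a short supplement, covers every
finite-dimensional representation of every compact group.
\end{abstract}

\maketitle

\section{Introduction}

The coefficients in a family of $L$-functions are modeled by a \textit{random
multiplicative function} (RMF) whose Euler factors are drawn independently from
the Sato--Tate law of the family. We work with the following class.

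\begin{definition}\label{def:rmf}
Let $d\in\N$. For each prime $p$, let $(c_k(p))_{k\geq1}$ be a random complex
sequence with $|c_k(p)|\leq d$, these sequences being independent and identically
distributed. The multiplicative function $\X$ given by
\[
 \sum_{k\geq0}\X(p^k)z^k=f_p(z):=\exp\Big(\sum_{k\geq1}\frac{c_k(p)}kz^k\Big)
\]
is a \textit{random multiplicative function of degree $d$}.
\end{definition}

The \textit{automorphic} RMFs of Leung \cite{Leung} are those with
$c_k(p)=\sum_{j\leq d}\alpha_j(p)^k$ and $|\alpha_j(p)|=1$. The definition also
admits the Rademacher RMF and divisor twists of the Steinhaus RMF. Write $(h_1,h_2)$
for a copy of $(\X(p),\X(p^2))$, and put
\[
 S(x):=\sum_{n\leq x}\X(n),\qquad v:=\E[|h_1|^2],\qquad \rho:=\E[h_1^2],\qquad
 \kappa:=\E[h_2].
\]
Extending the work of Harper \cite{HarperLow}, Leung \cite[Theorem~1.1]{Leung}
proved that an automorphic RMF with $\E[h_1]=0$, $v=1$ and $\kappa=0$ satisfies
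\begin{equation}\label{eq:harper}
 \E[|S(x)|^{2q}]\asymp\Big(\frac{x}{1+(1-q)\sqrt{\log\log x}}\Big)^q
 \qquad(0\leq q\leq1).
\end{equation}
We drop the conditions on $v$ and $\kappa$, and the condition $q\leq1$.

The answer involves three functions of $\tau=\log\log x$. Put
\[
 (q_c,\lambda):=\begin{cases}(1/v,\ v-1)&\text{if }v\leq1,\\
 (1/\sqrt v,\ 2\sqrt v-2)&\text{if }v\geq1,\end{cases}
 \qquad \theta(q):=vq^2-2q+1,
\]
and $\Delta:=|q-q_c|^{-1}\in(0,\infty]$. The first function, $\Phi_q(\tau)$,
measures the contribution of a unit interval of the critical line. It is given by
the table
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 &0\leq q\leq q_c&q\geq q_c\\ \hline
 v<1&e^{\lambda q\tau}\min\{\tau,\Delta\}&e^{\theta(q)\tau}\min\{\tau,\Delta\}\\
 v=1&(1+(1-q)\sqrt\tau)^{-q}&e^{\theta(q)\tau}\\
 v>1&e^{\lambda q\tau}\tau^{-3q\sqrt v/2}\min\{\sqrt\tau,\Delta\}^2
    &e^{\theta(q)\tau}/\min\{\sqrt\tau,\Delta\}
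\end{array}
\]
The second accounts for large heights. With $q^*:=\max\{q,1/2\}$, let
\[
 \Phi_q^*(\tau):=\begin{cases}
 \Phi_q(\tau)&\text{if }v<4,\\
 \min\{\sqrt\tau,|2q-1|^{-1}\}\,\Phi_{q^*}(\tau)^{q/q^*}&\text{if }v=4,\\
 \min\{\tau,|2q-1|^{-1}\}\,\Phi_{q^*}(\tau)^{q/q^*}&\text{if }v>4.
 \end{cases}
\]
The third comes from the central point, and it alone involves $\rho$ and $\kappa$.
Put
\[
 w:=v+\Re\rho\geq0,\qquad \mu:=2\Re\kappa-\Re\rho-2,\qquad \gamma(q):=wq^2+\mu q,
\]
and, if $(w,\mu)\neq(0,\lambda)$, let
\begin{equation}\label{eq:omega}
 \Omega_q(\tau):=e^{\gamma(q)\tau}
 \Big(1+q^2\int_1^\tau e^{-\gamma(q)u}\Phi_q(u)\,du\Big).
\end{equation}
The case $(w,\mu)=(0,\lambda)$ can occur only when $h_1$ is almost surely purely
imaginary. In that case, let
\begin{equation}\label{eq:omega-deg}
 \Omega_q(\tau):=e^{\lambda q\tau}\times\begin{cases}
 \tau^q&\text{if }v<1,\ q\leq1,\\
 \tau^{q/2}(\log\tau+\min\{\sqrt\tau,\Delta\})^q&\text{if }v=1,\ q\leq1,\\
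 \tau^q+\int_1^\tau e^{-\lambda qu}\Phi_q(u)\,du&\text{if }v\leq1,\ q>1,\\
 \min\{\sqrt\tau,\Delta\}\,e^{(q\sqrt v-1)_+^2\tau}&\text{if }v>1.
 \end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\X$ be a random multiplicative function of degree $d$ with $\E[h_1]=0$ and
$v>0$, and let $Q\geq1$. For $x$ large and $0\leq q\leq Q$, we have
\[
 \E\Big[\Big|\sum_{n\leq x}\X(n)\Big|^{2q}\Big]
 \asymp x^q\big(\Phi_q^*(\log\log x)+\Omega_q(\log\log x)\big).
\]
Only $d,Q,v,\rho,\kappa$ enter the implied constants and the meaning of ``large''.
\end{theorem}

In particular, we can say exactly when \eqref{eq:harper} is true.

\begin{corollary}\label{cor:criterion}
Let $\X$ be as in Theorem~\ref{thm:main}. Then \eqref{eq:harper} holds if and only
if $v=1$ and $\Re\kappa<1/2$. If $v=1$ and $\Re\kappa\leq1/2-\delta$ with
$\delta>0$, its implied constants depend only on $d$ and $\delta$.
\end{corollary}

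If $\E[h_1]\notin\{0,-1,-2,\dots\}$, the moments follow from the Selberg--Delange
theorem; see Proposition~\ref{prop:mean}. The only laws we leave untreated are
therefore those for which $\E[h_1]$ is a negative integer or $h_1$ vanishes
identically. These include the deterministic parameters $(-1)$ and $(i,-i)$, for
which $S(x)$ is the sum of the Liouville function up to $x$ and $\sqrt x$,
respectively.

Several individual models were understood before. Harper \cite{HarperLow,HarperHigh}
treated all moments of the Steinhaus and Rademacher RMFs, and Gorodetsky--Wong
\cite{GWlimit} found the limit law in the Steinhaus case. For the low moments of
the Sato--Tate model, see \cite{HLW} and the references in \cite{Leung}. The
closest work with $\kappa\neq0$ is that of Atherfold--Gerspach--Hamdan \cite{AGH},
and with $v>1$ that of Gerspach \cite{Gerspach} and Hamdan \cite{Hamdan}. We
compare with these in the examples below.

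Our proof starts from Harper's reduction to an Euler-product integral, which we
carry out with a weighted hypercontractive inequality in place of orthogonality.
We make the Euler product Gaussian by Leung's prime-by-prime replacement, and then
use Kahane's inequality, as in \cite{GWshort,Leung}. Since no known model is
available for comparison, the Gaussian moments have to be computed directly. On a
unit interval we use branching random walk methods, in particular the barrier of
A\"{\i}d\'ekon--Shi \cite{AS}. Related estimates appear in \cite{HuShi,Madaule} and,
for $v<1$ and $q=q_c$, in \cite{KW}.

Near the central point we prove a two-sided comparison with a sum of independent
chaos masses weighted by a random walk. For the extended Rademacher RMF, a model of
this kind serves as a heuristic in \cite{AGH}. By Girsanov's theorem, the same
comparison also passes from the exponent $q-1$ to $q$, which gives the high
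moments. At large heights, a Gaussian correlation inequality shows that distinct
unit intervals behave on average as if they were independent.

Let $V$ be a nonzero finite-dimensional unitary representation of a compact group
$G$, and take for $\alpha_j(p)$ the eigenvalues of independent Haar elements. Then
\[
 \E[h_1]=\dim V^G,\quad v=\dim\operatorname{End}_GV,\quad
 \rho=\dim(V\otimes V)^G,\quad \kappa=\dim(\operatorname{Sym}^2V)^G.
\]
Thus Theorem~\ref{thm:main} applies if $V^G=0$, and Proposition~\ref{prop:mean}
applies otherwise.

\begin{example}[Orthogonal type]
A nontrivial irreducible representation of orthogonal type, such as
$\operatorname{Sym}^{2k}(\C^2)$ for $SU(2)$, has $(v,\rho,\kappa)=(1,1,1)$. With
$D:=\min\{\log\log x,|2q-1|^{-1}\}$, we obtain
\[
 x^{-q}\,\E[|S(x)|^{2q}]\asymp\begin{cases}
 D(\log\log x)^{-q/2}&\text{if }0\leq q\leq1/2,\\
 D^{3/4}(\log x)^{q(2q-1)}&\text{if }1/2\leq q\leq Q.\end{cases}
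\]
For $G=\{\pm1\}$ and $q\leq1$, the upper bound, and the lower bound for fixed $q$,
are due to Atherfold--Gerspach--Hamdan \cite{AGH}.
\end{example}

\begin{example}[Unitary and symplectic types]
Here $(v,\rho,\kappa)$ is $(1,0,0)$ or $(1,1,0)$, and \eqref{eq:harper} does not
distinguish the two types. For $1\leq q\leq Q$, the orders of
$x^{-q}\,\E[|S(x)|^{2q}]$ are respectively
\[
 (\log x)^{(q-1)^2}\quad\text{and}\quad
 (\log x)^{\max\{(q-1)^2,\,q(2q-3)\}}
 \min\big\{\log\log x,\big|q-\tfrac{1+\sqrt5}2\big|^{-1}\big\}.
\]
These are the orders found in \cite{HarperHigh} for the Steinhaus and Rademacher
RMFs.
\end{example}

\begin{example}[Reducible representations and divisor twists]
We have $\rho=\kappa=0$ for the torus $U(1)^v$ acting on $\C^v$, and for the twist
of a Steinhaus RMF by the divisor function $d_\alpha$, where $\alpha=\sqrt v$. Then
$\Omega_q\ll\Phi_q$, and for instance
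\[
 \frac{\E[|S(x)|]}{\sqrt x}\asymp\begin{cases}
 (\log x)^{\sqrt v-1}(\log\log x)^{-3\sqrt v/4}&\text{if }1<v<4,\\
 \log x&\text{if }v=4,\\
 (\log x)^{v/4}\log\log x&\text{if }v>4.\end{cases}
\]
\end{example}

A transition at $\alpha=2$ was found by Gerspach \cite{Gerspach} in the related
problem of pseudomoments. For $1<\alpha<2$ and fixed $q<1/\alpha$,
Theorem~\ref{thm:main} shows that Hamdan's upper bound \cite[Theorem~1.1]{Hamdan}
for the divisor twist is attained. The uniform bound stated there has the first
power of $(1-\alpha q)^{-1}$ where we find its square, so the two statements
disagree when $q$ tends slowly to $1/\alpha$. The square is forced by the lower
bound in Lemma~\ref{lem:super}(ii), and we make no use of \cite{Hamdan}.

\medskip
\noindent\textit{Notation.}
Implied constants, and the positive constants $c,C$, may depend on
$d,Q,v,\rho,\kappa$. Until Section~\ref{sec:further}, we assume the hypotheses of
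Theorem~\ref{thm:main} and $0<q\leq Q$, the case $q=0$ being trivial. We write
$a_+:=\max\{a,0\}$ and $\|Y\|_r:=\E[|Y|^r]^{1/r}$, and we use
$(a+b)^q\asymp a^q+b^q$ for $a,b\geq0$ without comment. With $P^+(n)$ the largest
prime factor of $n$, put
\[
 T_y(u):=\sum_{\substack{n\leq u\\P^+(n)\leq y}}\X(n),\qquad
 F_y(s):=\prod_{p\leq y}f_p(p^{-s}),\qquad \Psi_q:=\Phi_q^*+\Omega_q.
\]
For integers $m\geq0$, let $\tau_m:=2+m\log2$ and
$\ell_m(t):=\log\min\{2^m,1/|t|\}$. Finally, $(B_j)_{j\geq0}$ is a random walk
from $0$ with centered Gaussian steps of variance $2\log2$, and
$\uB_m:=\min_{0\leq j\leq m}B_j$.

\section{Preparation}

Our first lemma is the substitute for orthogonality. Its proof is the usual
tensorization argument for hypercontractivity, with extra weight on the higher
prime powers.

\begin{lemma}\label{lem:hyper}
Let $\vartheta\in\{1/2,1\}$, and let $\varpi_\vartheta$ be multiplicative with
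$\varpi_\vartheta(p)=C_0$ and $\varpi_\vartheta(p^k)=p^{\vartheta k}$ for $k\geq2$,
where $C_0=C_0(d,Q)$ is large. If $(a_n)$ is supported on finitely many integers,
all composed of primes from a set $\mathcal P$, then
\[
 \Big\|\sum_na_n\X(n)\Big\|_{2Q}^2\leq
 \exp\Big(C\sum_{p\in\mathcal P}p^{-2\vartheta}\Big)\sum_n\varpi_\vartheta(n)|a_n|^2.
\]
\end{lemma}

\begin{proof}
We have $\|1+bh_1\|_{2Q}^2\leq1+C_0|b|^2$. This follows from Taylor's theorem and
$\E[h_1]=0$ when $|b|\leq1/(2d)$, and from $|h_1|\leq d$ otherwise. Since
$|\X(p^k)|\leq\binom{k+d-1}{d-1}$, the triangle and Cauchy--Schwarz inequalities give
\[
 \Big\|\sum_kb_k\X(p^k)\Big\|_{2Q}^2\leq
 \Big(1+\sum_{k\geq2}\binom{k+d-1}{d-1}^2p^{-\vartheta k}\Big)
 \sum_k\varpi_\vartheta(p^k)|b_k|^2.
\]
If the $b_k$ depend on the other primes, conditioning and Minkowski's inequality in
$L^Q$ give the same bound with $\|b_k\|_{2Q}^2$ in place of $|b_k|^2$. The lemma
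follows by induction on the number of primes.
\end{proof}

From now on, $\varpi:=\varpi_{1/2}$ and $H:=\exp((\log x)^{1/4})$. Let
$\mathcal A(y,z)$ be the set of integers $n>1$ with all prime factors in $(y,z]$.

\begin{lemma}\label{lem:weights}
Let $x$ be large, $\exp(\frac13\sqrt{\log x})\leq y<z\leq x$ and
$0\leq\delta\leq1/\log z$. For all $u>0$, we have
\begin{equation}\label{eq:rough}
 \sum_{\substack{n\in\mathcal A(y,z)\\ue^{-1/H}\leq n\leq u}}\varpi(n)
 \ll\Big(\frac{\log z}{\log y}\Big)^C\frac{u^{1-2\delta}}{H\log y}.
\end{equation}
Moreover,
\begin{equation}\label{eq:negligible}
 \sum_{\substack{n\leq x\\ \log P^+(n)\leq\sqrt{\log x}}}\varpi(n)
 +\sum_{xe^{-1/H}\leq n\leq x}\varpi(n)\ll\frac{x(\log x)^C}H.
\end{equation}
\end{lemma}

\begin{proof}
Put $g(n)=\varpi(n)n^{-1+2\delta}$. For $p\leq z$, we have $g(p),g(p^2)\ll1/p$ and
$\sum_{k\geq3}g(p^k)\ll p^{-3/2}$. Write each $n$ in \eqref{eq:rough} as $p^kn'$
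with $k\geq1$ and $p\nmid n'$. For fixed $n'$, the Brun--Titchmarsh inequality
bounds the sum of $g(p^k)$ by $O(1/(H\log y)+y^{-1/2})=O(1/(H\log y))$. The sum of
$g(n')$ is $O((\log z/\log y)^C)$, and \eqref{eq:rough} follows.

By Rankin's trick, the first sum in \eqref{eq:negligible} is
$O(xe^{-\sqrt{\log x}}(\log x)^C)$. Every other $n$ in the second sum is $ab$ with
$P^+(a)\leq y:=e^{\sqrt{\log x}}$ and $b\in\mathcal A(y,x)$. Apply \eqref{eq:rough}
with $\delta=0$ to $b$, and use $\sum_{a\leq x}\varpi(a)/a\ll(\log x)^C$.
\end{proof}

For a centered, piecewise continuous Gaussian field $G$ and a finite measure $\nu$,
write
\[
 \M(G,\nu):=\int e^{G(t)-\frac12\E[G(t)^2]}\,d\nu(t).
\]
The next lemma extends \cite[Lemma~2.3]{Leung} and is proved in the same way.

\begin{lemma}\label{lem:replacement}
Let $\sigma\geq2/5$ and $P(t):=\sum_{p\leq y}p^{-2\sigma-it}$. There is a centered
continuous Gaussian field $G$ with
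\begin{equation}\label{eq:cov}
 \E[G(t)G(t')]=2v\Re P(t-t')+2\Re(\rho P(t+t'))
\end{equation}
such that, uniformly in $y$, $\sigma$ and the finite measure $\nu$,
\[
 \E\Big[\Big(\int|F_y(\sigma+it)|^2d\nu(t)\Big)^q\Big]\asymp
 \E\big[\M\big(G,\,e^{vP(0)+2\Re(\kappa P(2t))}d\nu(t)\big)^q\big].
\]
\end{lemma}

\begin{proof}
Take independent centered complex Gaussians $g_p$ with $\E[|g_p|^2]=v$ and
$\E[g_p^2]=\rho$, and put $\tilde f_p(z)=\exp(g_pz+(\kappa-\rho/2)z^2)$. Replacing
every $f_p$ by $\tilde f_p$ turns the left side into the right side, with
$G(t)=2\Re\sum_{p\leq y}g_pp^{-\sigma-it}$.

Make the replacements one at a time, conditioning on the other factors. By
homogeneity, it suffices to compare the expectations at $u=p^{-\sigma}$ of
\[
 \psi(u):=\Big(\int|f(up^{-it})|^2d\nu'(t)\Big)^q,\qquad f\in\{f_p,\tilde f_p\},
\]
for an arbitrary probability measure $\nu'$. Write
$\log f(z)=c_1z+c_2z^2/2+\cdots$. Then $\psi(0)=1$, $\psi'(0)$ is real-linear in
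$c_1$, and $\psi''(0)$ is a real quadratic form in $c_1$ plus a real-linear form in
$c_2$. As $\E[c_2(p)]=2\kappa-\rho$, their expectations agree for the two choices
of $f$. On $[0,2^{-2/5}]$, differentiation under the integral gives
$\psi=e^{O(1+|c_1|)}$ and $\psi'''\ll(1+|c_1|)^3\psi$. Hence the two expectations
are $\asymp1$ and differ by $O(p^{-3\sigma})$. Their ratio is
$\exp(O(p^{-6/5}))$, and we multiply over $p$.
\end{proof}

Call a function $\phi$ on $[0,\infty)$ \textit{admissible} if it is concave and
nondecreasing with $\phi(0)=0$. It is then subadditive, and
$\min\{1,a\}\phi(u)\leq\phi(au)\leq\max\{1,a\}\phi(u)$.

\begin{lemma}\label{lem:kahane}
Let $G_1,G_2$ be centered Gaussian fields as above, and let $b\geq0$.
\begin{enumerate}
\item[(i)] If $\E[G_1(t)G_1(t')]\leq\E[G_2(t)G_2(t')]+b$ for all $t,t'$, then
\[
 \E[\phi(\M(G_2,\nu))]\leq2e^{b/2}\,\E[\phi(\M(G_1,\nu))]
\]
for admissible $\phi$, and $\E[\M(G_1,\nu)^q]\leq e^{bq^2}\E[\M(G_2,\nu)^q]$ for
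$q\geq1$.
\item[(ii)] Suppose the fields are jointly Gaussian with $\E[G_1(t)G_2(t')]\leq b$
for all $t,t'$. Put $\M_i=\M(G_i,\nu_i)$ and $\phi(u)=\min\{1,u/s\}$, where $s>0$.
Then
\[
 \E[\phi(\M_1)\phi(\M_2)]\leq8e^{2b}\,\E[\phi(\M_1)]\,\E[\phi(\M_2)].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_1,Z_2$ be centered Gaussians of variance $b$, independent of each other and
of the fields. Kahane's inequality \cite[Lemme~1]{Kahane} states that the
expectation of a convex function of $\M(G,\nu)$, of at most polynomial growth,
increases with the covariance kernel of $G$. Apply it to $G_1$ and $G_2+Z_1$, with
the functions $-\phi$ and $u^q$. Since $\M(G_2+Z_1,\nu)=e^{Z_1-b/2}\M(G_2,\nu)$,
part (i) follows.

For (ii), let $G_2'$ be an independent copy of $G_2$, with mass $\M_2'$. The pairs
$(G_1+Z_1,G_2+Z_2)$ and $(G_1+Z_1,G_2'+Z_1)$ have the same two marginals, and the
second has the larger cross-covariances. For $a_i,b_j\geq0$, the function
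$\phi(\sum a_ie^{x_i})\phi(\sum b_je^{x'_j})$ has nonnegative mixed derivatives in
$x_i$ and $x_j'$. Gaussian interpolation, after smoothing $\phi$ and approximating
the integrals by sums, therefore gives
\[
 \E[\phi(e^{Z_1}\M_1)\phi(e^{Z_2}\M_2)]\leq\E[\phi(e^{Z_1}\M_1)\phi(e^{Z_1}\M_2')].
\]
The left side is at least $\frac14\E[\phi(\M_1)\phi(\M_2)]$. The right side is at
most $(1+e^{2b})\E[\phi(\M_1)]\E[\phi(\M_2)]$.
\end{proof}

The prime sums in \eqref{eq:cov} are unbounded at large heights, but they are
bounded on average.

\begin{lemma}\label{lem:primes}
Let $P_m(t):=\sum_{\log p\leq2^m}p^{-1-it}$ and
$\Lambda(N):=1+\sup_{N\leq t\leq N+2}|P_m(t)|$. Then $P_m(t)=\ell_m(t)+O(1)$ for
$|t|\leq2$. For fixed $A\in\N$, uniformly in $m$ and $T\geq1$,
\[
 \sum_{1\leq N\leq T}e^{A\Lambda(N)}\ll_AT.
\]
\end{lemma}

\begin{proof}
For $1\leq a\leq b$, the prime number theorem and partial summation give
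\[
 \sum_{a<\log p\leq b}p^{-1-it}\ll\frac1{a|t|}+(1+|t|)e^{-c\sqrt a}.
\]
This and Mertens' estimates for $\log p\leq1/|t|$ prove the first claim. It also
shows that for $1\leq t\leq T+2$ we may, at a cost of $O(1)$, replace $P_m$ by its
part $\tilde P$ with $\log p\leq(\log3T)^3$.

Now $e^{A|\tilde P|}\leq\sum_{\omega^4=1}|e^{A\omega\tilde P}|^2$. Each
$D(t)=e^{A\omega\tilde P(t)}$ is a series $\sum b_nn^{-1-it}$ with
$|b_n|\leq d_A(n)$, supported on $\log P^+(n)\leq(\log3T)^3$. Use
$\sup_{[N,N+2]}|D|^2\ll\int_N^{N+2}(|D|^2+|D'|^2)$ and the mean value theorem
$\int_0^T|\sum a_nn^{-it}|^2dt\ll\sum(T+n)|a_n|^2$ of \cite{MV74}. This bounds the
required sum by a constant multiple of
\[
 \sum_{\log P^+(n)\leq(\log3T)^3}\frac{d_A(n)^2(\log3n)^2}{n^2}(T+n)
 \ll_AT+(\log3T)^{O_A(1)}\ll_AT.\qedhere
\]
\end{proof}

For a random variable $Y\geq0$ and $0<q<1$, Fubini's theorem and the
Cauchy--Schwarz inequality give, respectively,
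\begin{gather}
 \E[Y^q]=q(1-q)\int_0^\infty\E[\min\{1,Y/s\}]\,s^{q-1}ds,\label{eq:layer}\\
 \E[\min\{1,Y\}]\geq\E\Big[\frac Y{1+Y}\Big]\geq\frac{\E[Y]^2}{\E[Y]+\E[Y^2]}.
 \label{eq:second}
\end{gather}
We also need a criterion for moments to be essentially additive.

\begin{lemma}\label{lem:additive}
Let $a_0,\dots,a_m\geq0$ be random variables, and put $b_k=\E[a_k^q]$. If
$\E[(a_ja_k)^{q/2}]\ll e^{-c|j-k|}\sqrt{b_jb_k}$ for all $j,k$, then
$\E[(\sum_ka_k)^q]\asymp\sum_kb_k$.
\end{lemma}

\begin{proof}
Fix an integer $K\geq2$. For $k_1\leq\dots\leq k_K$, H\"older's inequality gives
\[
 \E\Big[\prod_ia_{k_i}^{q/K}\Big]\leq\E[(a_{k_1}a_{k_K})^{q/2}]^{2/K}
 \prod_{1<i<K}b_{k_i}^{1/K}\ll e^{-2c(k_K-k_1)/K}\sum_ib_{k_i}.
\]
Hence $\E[(\sum a_k^{q/K})^K]\ll_K\sum b_k$, and $K\geq Q$ gives the upper bound.
For the lower bound, use $K=2$ in
\[
 \sum_kb_k\leq\E\Big[\max_ka_k^{q/2}\sum_ka_k^{q/2}\Big]
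 \ll\E\Big[\Big(\sum_ka_k\Big)^q\Big]^{1/2}\Big(\sum_kb_k\Big)^{1/2}.\qedhere
\]
\end{proof}

We close with some ballot estimates of a standard kind. Put
$\beta_m(\eps):=2^{\eps^2m}(\eps+(m+1)^{-1/2})$.

\begin{lemma}\label{lem:ballot}
Let $m,y,y'\geq0$ and $0\leq\eps\leq d$.
\begin{enumerate}
\item[(i)] We have $\E[e^{\eps B_m};\uB_m\geq-y]\ll(1+y)\beta_m(\eps)$. The reverse
bound holds if $y=0$, and also if $\eps=0$ and $y\leq\sqrt m$.
\item[(ii)] For every interval $I$ of length one,
\[
 \PP\big(B_m\in I;\ B_j\geq-y\text{ and }B_{m-j}\geq B_m-y'\text{ for }j\leq\tfrac m4\big)
 \ll\frac{(1+y)(1+y')}{(m+1)^{3/2}}.
\]
Hence $\E[e^{-c(B_m+y)};\uB_m\geq-y]\ll_c(1+y)(m+1)^{-3/2}$.
\item[(iii)] If $m$ is large, $y\leq\sqrt m$ and $h=\frac32\log m-y$, then the event
\[
 \mathcal E:=\{\uB_m\geq-y,\ B_j\geq h\text{ for }m/2\leq j\leq m,\ B_m\leq h+1\}
\]
has probability $\asymp(1+y)m^{-3/2}$.
\end{enumerate}
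\end{lemma}

\begin{proof}
We may assume $m\geq1$. The expectation in (i) is $2^{\eps^2m}\PP(T>m)$, where $T$
is the first time at which $R_j=y+B_j+2\eps j\log2$ is negative. Let
$\psi(u)=(1-e^{-2\eps u})/(2\eps)$, or $\psi(u)=u$ if $\eps=0$. Then $\psi(R_j)$ is
a martingale. The overshoot at time $T$ is dominated by the modulus of a Gaussian
step, so
\begin{equation}\label{eq:stopping}
 \E[\psi(R_m);T>m]=\psi(y)+\E[|\psi(R_T)|;T\leq m]\ll1+y.
\end{equation}
By Harris's inequality for increasing functions of independent variables, the left
side is at least $\PP(T>m)\E[\psi((R_m)_+)]\gg\PP(T>m)\min\{\sqrt m,1/\eps\}$. This
gives the upper bound. If $y=0$, the event $T=1$ shows that \eqref{eq:stopping} is
$\gg1$, and $\psi\leq1/(2\eps)$ gives $\PP(T>m)\gg\eps$. The rest of (i) follows
from the classical bound $\PP(\uB_m\geq-y)\gg(1+y)/\sqrt m$ for $y\leq\sqrt m$.

For (ii), apply (i) to the first quarter of the walk and to the reversed last
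quarter. The sum of the other steps has density $O(m^{-1/2})$. The last assertion
follows by summing over $I$.

The upper bound in (iii) is contained in (ii). Let $k=\lfloor m/3\rfloor$. By
Harris's inequality, and by Markov's inequality with \eqref{eq:stopping},
\[
 \PP(\uB_k\geq-y,\ \sqrt m\leq B_k\leq C\sqrt m)\gg(1+y)/\sqrt m
\]
for large $C$. Impose this event on the first $k$ steps, and its version with $y=0$
on $(B_{m-j}-B_m)_{j\leq k}$. The middle steps then place $B_m$ in $[h,h+1]$ with
probability $\gg m^{-1/2}$. They form a Gaussian bridge whose ends exceed
$h+\sqrt m/2$, and such a bridge stays above $h$ with probability $\gg1$.
\end{proof}

\section{The unit-interval estimate}

Let $\xi_1,\xi_2,\dots$ be independent centered stationary Gaussian processes with
covariance $(2\log2)(1-|t|)_+$, and put $G_m(t):=\sum_{1\leq j\leq m}\xi_j(2^jt)$.
For each $t$, the sequence $(G_j(t))_j$ is a copy of $B$, and
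\[
 \E[G_m(t)G_m(t')]=2\ell_m(t-t')+O(1)\qquad(|t-t'|\leq1).
\]
With $\alpha:=\sqrt v$, our reference masses are
\[
 M_m:=2^{-m}\int_0^1e^{\alpha G_m(t)}dt,\qquad W_m:=2^{-\lambda m}M_m.
\]

\begin{proposition}\label{prop:local}
For $m\geq0$ and $0\leq q\leq Q$, we have $\E[M_m^q]\asymp\Phi_q(\tau_m)$.
\end{proposition}

This section treats $q\leq1$, and the next completes the proof. Estimates for a
single bounded value of $m$ are trivial, so we take $m$ large when convenient.

Let $V_j(t):=2j\log2-G_j(t)$, so that $W_m=2^m\int_0^1e^{-\alpha V_m(t)}dt$ when
$v\geq1$. For a nonnegative function $A$ of a path of length $m$, put
\[
 \mathcal N_A:=2^m\int_0^1e^{-V_m(t)}A(V(t))\,dt,\qquad
 A_j:=\E[A(B)\mid B_0,\dots,B_j].
\]
Weighting by $2^je^{-V_j(t)}$ turns the first $j$ steps of $V(t)$ into those of
$B$. We claim that consequently
\begin{equation}\label{eq:two-point}
 \E[\mathcal N_A]=\E[A(B)],\qquad
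 \E[\mathcal N_A^2]\ll\sum_{j=0}^m\E[e^{-B_j}A_j^2].
\end{equation}
The first identity is immediate. If $2^{-j-1}<|t-t'|\leq2^{-j}$ with $j<m$, the
integrands at $t$ and $t'$ are independent given $\xi_1,\dots,\xi_j$. Applying the
Cauchy--Schwarz inequality to their conditional means bounds the expected product by
$2^{j-2m}\E[e^{-B_j}A_j^2]$. The same bound holds with $j=m$ for
$|t-t'|\leq2^{-m}$, and integration proves the claim.

For upper bounds, let $V(u)$ be the branching random walk on the binary tree whose
steps have the law of $V_1(0)$, and put $\widetilde W_m(a):=\sum_{|u|=m}e^{-aV(u)}$.
Identify the leaves with the dyadic subintervals of $[0,1]$. The covariance of the
tree is at most $2\ell_m(t-t')$, so Lemma~\ref{lem:kahane}(i) gives
\begin{equation}\label{eq:tree}
 \E[\phi(W_m)]\ll\E[\phi(\widetilde W_m(\alpha))]
 \qquad(v\geq1,\ \phi\text{ admissible}).
\end{equation}
The expected sum of a path function $A$ over the vertices of depth $j$ is
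$\E[e^{B_j}A(B)]$. Since $\widetilde W_j(1)$ is a martingale of mean one,
\begin{equation}\label{eq:crossing}
 \PP(V(u)<-y\text{ for some }u)\leq e^{-y}.
\end{equation}

\begin{lemma}\label{lem:critical}
If $v=1$, then for $m\geq1$ and $s>0$,
\[
 \E[\min\{s,W_m\}]\asymp\min\Big\{s,\ \frac{\log(2+s\sqrt m)}{\sqrt m},\ 1\Big\}.
\]
\end{lemma}

\begin{proof}
The upper bounds $s$ and $1$ are clear. By \eqref{eq:tree}, \eqref{eq:crossing} and
Lemma~\ref{lem:ballot}(i), the expectation is also $O(se^{-y}+(1+y)/\sqrt m)$, and
we take $y=\log(2+s\sqrt m)$.

Conversely, let $A=\mathbf 1\{\uB_m\geq-y\}$ with $0\leq y\leq\sqrt m$. Then
$W_m\geq\mathcal N_A$ and $\E[\mathcal N_A]\gg(1+y)/\sqrt m$. By
\eqref{eq:two-point} and Lemma~\ref{lem:ballot},
\[
 \E[\mathcal N_A^2]\ll\sum_{j=0}^m
 \frac{\E[e^{-B_j}(1+y+B_j)^2;\uB_j\geq-y]}{m-j+1}\ll\frac{(1+y)e^y}m.
\]
For $s\geq C/\sqrt m$ with $C$ large, use $\min\{s,u\}\geq u-u^2/s$ and choose
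$y=\min\{\sqrt m,\log(s\sqrt m/C)\}$. Smaller $s$ are covered by concavity in $s$.
\end{proof}

\begin{lemma}\label{lem:super}
Let $v>1$ and $\pi_m(y):=\E[\min\{1,e^{-\alpha y}W_m\}]$.
\begin{enumerate}
\item[(i)] For $q_c\leq q\leq1$, we have $\E[W_m^q]\asymp\beta_m(\alpha q-1)$.
\item[(ii)] For $m\geq1$ and $y\geq0$, we have
$\pi_m(y-\frac32\log m)\ll(1+y)e^{-y}$. The reverse bound holds if $y\leq\sqrt m$.
\item[(iii)] For $y\geq0$, we have $\sum_{m\geq0}\pi_m(y)\ll e^{-y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\alpha q$, $\eps=r-1$ and $a_0=\min\{\alpha,5/4\}$. We begin with the upper
bounds. For $a_0\leq a\leq\alpha$, we have
$\widetilde W_m(\alpha)\leq\widetilde W_m(a)^{\alpha/a}$, so \eqref{eq:tree} gives
\[
 \E[W_m^q]\ll\E[\widetilde W_m(a)^{r/a}],\qquad
 \pi_m(y)\ll\E[\min\{1,e^{-ay}\widetilde W_m(a)\}].
\]
Group the leaves according to the ancestor $u$ at which their path is lowest. If
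$|u|=j$, then by Lemma~\ref{lem:ballot}(ii) the group of $u$ contributes
$O((m-j+1)^{-3/2}e^{-aV(u)})$ on average, given the first $j$ generations. For
admissible $\phi$, subadditivity and Jensen's inequality give
\begin{equation}\label{eq:split}
 \E[\phi(\widetilde W_m(a))]\ll\sum_{j=0}^m
 \E\big[e^{B_j}\phi\big((m-j+1)^{-3/2}e^{-aB_j}\big);B_j=\uB_j\big].
\end{equation}

For (i), take $a=\max\{r,a_0\}$ and $\phi(u)=u^{r/a}$, noting that
$4/5\leq r/a\leq1$. Time reversal and Lemma~\ref{lem:ballot}(i) give
\begin{equation}\label{eq:reversal}
 \E[e^{-\eps B_j};B_j=\uB_j]\asymp\E[e^{-\eps B_j-(B_j-\uB_j)/4}]\asymp\beta_j(\eps).
\end{equation}
Thus \eqref{eq:split} is $\ll\sum_j(m-j+1)^{-6/5}\beta_j(\eps)\ll\beta_m(\eps)$.

Next take $a=a_0$ and $\phi(u)=\min\{1,e^{ah}u\}$ with $h\in\R$. The integrand in
\eqref{eq:split} is at most
\begin{equation}\label{eq:bump}
 e^h(m-j+1)^{-6/5}e^{-(a-1)|B_j-z_j|},\qquad z_j:=h-\tfrac3{2a}\log(m-j+1).
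\end{equation}
The ladder heights of $B$ form a renewal process, so
$\sum_j\PP(B_j=\uB_j\in I)\ll1$ for every unit interval $I$. Taking $h=-y$ and
summing first over $j$, with $m-j$ fixed, proves (iii).

For (ii), take $h=\frac32\log m-y$. By \eqref{eq:crossing}, we may discard the
paths that go below $-y$. Group the others according to their lowest point at depth
at least $m/2$. This gives \eqref{eq:split} with $j\geq m/2$ and with the event
\[
 \uB_j\geq-y,\qquad B_j=\min_{m/2\leq i\leq j}B_i.
\]
By Lemma~\ref{lem:ballot}(ii), the last factor of \eqref{eq:bump} has expectation
$O((1+y)m^{-3/2})$ on this event when $j>3m/4$. When $j\leq3m/4$, we use only
$\uB_j\geq-y$, and lose a factor $O(\log m)$ because $|z_j+y|\ll\log m$. The total
is $\ll e^h(1+y)m^{-3/2}(1+m^{-1/5}\log m)\ll(1+y)e^{-y}$.

For the lower bound in (ii), keep this $h$ and let $A$ be the indicator of the
event $\mathcal E$ in Lemma~\ref{lem:ballot}(iii). Then
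$e^{\alpha h}W_m\gg e^h\mathcal N_A$ and $\E[e^h\mathcal N_A]\asymp(1+y)e^{-y}$.
If $j<m/2$, then $A_j\ll(1+y+B_j)m^{-3/2}\mathbf 1\{\uB_j\geq-y\}$, whence
\[
 \E[e^{h-B_j}A_j^2]\ll m^{-3/2}\E[(1+y+B_j)^2e^{-y-B_j};\uB_j\geq-y]
 \ll(j+1)^{-3/2}\,\PP(\mathcal E).
\]
If $j\geq m/2$, then $A_j\ll(1+B_j-h)(m-j+1)^{-3/2}\mathbf 1\{B_j\geq h\}$, whence
\[
 \E[e^{h-B_j}A_j^2]\ll(m-j+1)^{-3/2}\,\E[A_j]=(m-j+1)^{-3/2}\,\PP(\mathcal E).
\]
So $\E[(e^h\mathcal N_A)^2]\ll\E[e^h\mathcal N_A]$ by \eqref{eq:two-point}, and
\eqref{eq:second} completes the proof of (ii).

It remains to prove the lower bound in (i). Let $E$ be the set of paths that end at
their minimum if $r\leq3/2$, and the set of all paths if $r>3/2$. Put
$\zeta(t)=e^{-\alpha V_m(t)}\mathbf 1_E(V(t))$, and integrate against $2^mdt$ on
$[0,1]$. Two applications of H\"older's inequality give
\[
 \E\Big[\int\zeta^q\Big]^{2-q}\leq\E[W_m^q]\ \E\Big[\Big(\int\zeta^{q/2}\Big)^2\Big]^{1-q}.
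\]
Here $\E[\int\zeta^q]=\E[e^{-\eps B_m};E]\asymp\beta_m(\eps)$, and
$\int\zeta^{q/2}=\mathcal N_A$ for $A=e^{(1-r/2)B_m}\mathbf 1_E$. It thus suffices
to show that $\E[\mathcal N_A^2]\ll\beta_m(\eps)$. If $r>3/2$, then
\[
 \E[e^{-B_j}A_j^2]=2^{\eps^2m+(1-r^2/2)(m-j)}\ll2^{-(m-j)/8}\beta_m(\eps).
\]
If $r\leq3/2$, reverse the last $m-j$ steps. On $E$ they give a nonnegative path
ending at or above $B_j-\uB_j$, so Lemma~\ref{lem:ballot}(ii) yields
\[
 A_j\ll e^{(1-r/2)B_j}e^{-(B_j-\uB_j)/8}(m-j+1)^{-3/2}.
\]
By \eqref{eq:reversal}, $\E[e^{-B_j}A_j^2]\ll(m-j+1)^{-3}\beta_j(\eps)$. In both
cases \eqref{eq:two-point} gives the required bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} for $q\leq1$]
For $q=1$, we have $\E[M_m]=2^{(v-1)m}$. Let $q<1$. If $v<1$, then $W_m$ is the
mean-one martingale of a subcritical Gaussian multiplicative chaos. It is uniformly
integrable by Kahane's theorem \cite{Kahane}, so $\E[W_m^q]\asymp1$. If $v=1$, then
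\eqref{eq:layer} and Lemma~\ref{lem:critical} give
\[
 \E[W_m^q]\asymp m^{-q/2}\min\{\sqrt m,(1-q)^{-1}\}\asymp(1+(1-q)\sqrt m)^{-q}.
\]

Let $v>1$, and put $r=\alpha q$ and $\eps=r-1$. Since $\theta(q)=\lambda q+\eps^2$,
the case $\eps\geq0$ is Lemma~\ref{lem:super}(i). For $\eps<0$, \eqref{eq:layer} and
the case $y=0$ of Lemma~\ref{lem:super}(ii) give
\[
 m^{3r/2}\,\E[W_m^q]\asymp1+q\int_0^\infty\pi_m(y-\tfrac32\log m)e^{ry}dy.
\]
By Lemma~\ref{lem:super}(ii), this is $\gg\min\{m,\eps^{-2}\}$ and $\ll\eps^{-2}$.
If $|\eps|\leq m^{-1/2}$, it is also $\ll m$, by Lemma~\ref{lem:super}(i) and the
inequality $m^{3r/2}W_m^q\leq1+m^{3/2}W_m^{1/\alpha}$.
\end{proof}

\section{The estimate near the central point}

In this section $w\geq0$ and $\mu\in\R$ are arbitrary fixed parameters, and
$\gamma=\gamma(q)=wq^2+\mu q$. Let $M^{(k)}$ be copies of the sequence $M$,
independent of each other and of $B$, and put
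\[
 Y_m:=\sum_{k=0}^ma_k,\qquad a_k:=2^{\mu k}e^{\sqrt wB_k}M^{(k)}_{m-k}.
\]
Note that $\E[a_k^q]=2^{\gamma k}\E[M_{m-k}^q]$.

\begin{lemma}\label{lem:model}
Suppose that, on $[0,1]$,
\begin{gather*}
 \E[G(t)G(t')]=2v\ell_m(t-t')+2(w-v)\ell_m(t+t')+O(1),\\
 d\nu(t)\asymp2^{(v-1)m}e^{(\mu+w-v+2)\ell_m(t)}dt.
\end{gather*}
Then $\E[\M(G,\nu)^q]\asymp\E[Y_m^q]$.
\end{lemma}

\begin{proof}
Let $I_k=(2^{-k-1},2^{-k}]$ for $k<m$ and $I_m=[0,2^{-m}]$, and let $\iota_k$
rescale $I_k$ affinely to the unit interval. With independent copies $G^{(k)}$ of
the sequence $(G_j)$, put
\[
 G'(t):=\sqrt wB_k+\alpha G^{(k)}_{m-k}(\iota_k(t))\qquad(t\in I_k).
\]
On $I_k\times I_k$, both $G$ and $G'$ have covariance
$2wk\log2+2v\ell_{m-k}(\iota_k(t)-\iota_k(t'))+O(1)$. On $I_j\times I_k$ with
$k\geq j+2$, both have covariance $2wj\log2+O(1)$. The contribution of $I_k$ to
$\M(G',\nu)$ is $\asymp a_k$. Now apply Lemma~\ref{lem:kahane}(i) in both
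directions, separately on the union of the $I_k$ with $k$ even and on the union
with $k$ odd.
\end{proof}

\begin{lemma}\label{lem:origin}
Suppose that Proposition~\ref{prop:local} holds for a given $Q\geq1$, and that
$(w,\mu)\neq(0,\lambda)$. Then for $0<q\leq Q$,
\begin{equation}\label{eq:origin}
 \E[Y_m^q]\asymp\E[M_m^q]+2^{\gamma m}+q^2\sum_{k=0}^m2^{\gamma k}\E[M_{m-k}^q].
\end{equation}
There is a constant $q_0>0$ such that the last term may be omitted for $q\leq q_0$.
\end{lemma}

\begin{proof}
Choose $0<q_0\leq\min\{1/4,q_c/2\}$, small enough that $\mu+wq_0<\lambda$ if
$\mu<\lambda$. First let $q\leq q_0$. Then
$\E[M_l^q]\asymp(2^{\lambda l}(l+1)^{-b})^q$ for some $b=b(v)\geq0$. The terms $a_0$
and $a_m$ give $\E[Y_m^q]\gg\E[M_m^q]+2^{\gamma m}$.

If $\mu<\lambda$, the sum in \eqref{eq:origin} is
\[
 \ll\E[M_m^q]\sum_k2^{-cqk}(k+1)^{bq}\ll q^{-1}\E[M_m^q].
\]
Subadditivity at $q_0$ and Jensen's inequality then give
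$\E[Y_m^q]\ll\E[M_m^{q_0}]^{q/q_0}\ll\E[M_m^q]$.

If $\mu\geq\lambda$, then $\delta:=\mu-\lambda+wq/2\gg q$. Since
$\gamma-\lambda q\geq q\delta$, the sum in \eqref{eq:origin} is
$O(q^{-2}2^{\gamma m})$. The martingale $U_k=e^{q\sqrt wB_k/2}2^{-wq^2k/4}$ satisfies
\[
 2^{\mu k+\lambda(m-k)}e^{\sqrt wB_k}=2^{(\mu+wq/2)m-\delta(m-k)}U_k^{2/q}.
\]
Condition on $B$, and use Jensen's inequality and subadditivity at $q_0$. This gives
\[
 \E[Y_m^q]\ll2^{(\mu q+wq^2/2)m}\Big(\sum_{l\geq0}2^{-\delta q_0l}\Big)^{q/q_0}
 \E\Big[\max_{k\leq m}U_k^2\Big]\ll2^{\gamma m},
\]
by Doob's inequality and $\E[U_m^2]=2^{wq^2m/2}$. This settles $q\leq q_0$.

For $q\geq q_0$, we must show that $\E[Y_m^q]\asymp\sum_k\E[a_k^q]$. If $j<k$, then
independence gives
\begin{equation}\label{eq:decorrelation}
 \frac{\E[(a_ja_k)^{q/2}]}{(\E[a_j^q]\E[a_k^q])^{1/2}}
 \leq2^{-wq^2(k-j)/4}\,\frac{\E[M_{m-j}^{q/2}]}{\E[M_{m-j}^q]^{1/2}}.
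\end{equation}
The last fraction is at most one, so Lemma~\ref{lem:additive} applies when $w>0$.

Let $w=0$. Write $\E[M_l^q]=2^{q\lambda(q)l}\omega_q(l)$, where $\lambda(q)=\lambda$
for $q\leq q_c$ and $\lambda(q)=\theta(q)/q$ for $q\geq q_c$. The function
$\lambda(q)$ is continuous, and strictly increasing for $q\geq q_c$. Also
$\omega_q(l)/\omega_q(l')\ll(1+|l-l'|)^C$. Hence, for fixed $\eta>0$ and
$q\geq q_c+\eta$, the last fraction in \eqref{eq:decorrelation} is
$O(e^{-c(m-j)})$, and Lemma~\ref{lem:additive} applies again. Since
$\mu\neq\lambda$, we can choose $\eta$ so that $|\mu-\lambda(q)|\gg1$ for
$q\leq q_c+\eta$. In this range, $\E[a_k^q]$ decays geometrically away from $k=0$
or from $k=m$. Subadditivity or Minkowski's inequality shows that both sides are
comparable to that endpoint term.
\end{proof}

A Girsanov shift produces exactly the kind of singularity allowed in
Lemma~\ref{lem:model}, and so we obtain a recursion in the exponent.

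\begin{proof}[Completion of the proof of Proposition~\ref{prop:local}]
Suppose that the proposition is known for $Q$, and let $q=1+h$ with $0<h\leq Q$.
Girsanov's theorem gives
\[
 \E[M_m^q]\asymp2^{(v-1)m}\int_0^1
 \E\Big[\Big(2^{-m}\int_0^1e^{2v\ell_m(t-t')+\alpha G_m(t')}dt'\Big)^h\Big]dt.
\]
By stationarity and reflection symmetry, the inner expectation is at most a
constant times its value at $t=0$. It is at least the value at $t=0$ with $t'$
restricted to $[0,1/2]$. Lemma~\ref{lem:model} applies to both quantities (after
rescaling, for the second) with $w=v$ and $\mu=2v-2$.

Put $E_m(q)=2^{-(v-1)qm}\E[M_m^q]$ and $\chi(q)=\theta(q)-(v-1)q=(q-1)(vq-1)$. Then
Lemma~\ref{lem:origin} gives
\[
 E_m(q)\asymp E_m(h)+2^{\chi(q)m}+h^2\sum_{k=0}^m2^{\chi(q)k}E_{m-k}(h).
\]
There are three cases.

If $v\geq1$ and $q\leq2$, then $E_l(h)\leq1$ and $\chi(q)\geq h^2$. Hence
$E_m(q)\asymp2^{\chi(q)m}$.

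If $v<1$ and $q\leq q_c+1/2$, then $E_l(h)\asymp1$ and $\chi(q)=vh(q-q_c)$. Hence
$E_m(q)\asymp2^{\chi(q)_+m}\min\{m+1,\Delta\}$.

Otherwise, both $\chi(q)$ and $\chi(q)-\chi(h)=2vh-1$ are $\gg1$, while
$E_l(h)\ll(l+1)2^{\chi(h)_+l}$. Hence $E_m(q)\asymp2^{\chi(q)m}$.

Each case agrees with the definition of $\Phi_q$, so the proposition holds for
$Q+1$.
\end{proof}

\begin{proposition}\label{prop:origin}
For all $w\geq0$ and $\mu\in\R$, we have
$\E[Y_m^q]\asymp\Phi_q(\tau_m)+\Omega_q(\tau_m)$.
\end{proposition}

\begin{proof}
If $(w,\mu)\neq(0,\lambda)$, compare the sum in \eqref{eq:origin} with the integral
in \eqref{eq:omega}. Otherwise $Y_m=2^{\lambda m}\Sigma$, where
$\Sigma=\sum_{l=0}^mW_l$ and the summands are now taken independent. As
$\Sigma\geq W_m$, it suffices to show that $\E[\Sigma^q]$ has the order of the
factor following $e^{\lambda q\tau}$ in \eqref{eq:omega-deg}. Applying
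\eqref{eq:second} to $\sum_l\min\{1,W_l/s\}$ gives
\begin{equation}\label{eq:independent}
 \E[\min\{1,\Sigma/s\}]\asymp\min\Big\{1,\sum_{l=0}^m\E[\min\{1,W_l/s\}]\Big\}.
\end{equation}

If $v\leq1$ and $q\geq1$, Rosenthal's inequality for independent nonnegative
variables states that $\E[\Sigma^q]\asymp\E[\Sigma]^q+\sum_l\E[W_l^q]$, and here
$\E[\Sigma]=m+1$. When $v<1$, this gives $\E[\Sigma^q]\asymp m^q$ for a fixed
$q\in(1,q_c)$, and hence for all $q\leq1$ by H\"older's inequality.

If $v=1$ and $q<1$, put $s_0=\sqrt m\log m$ and $D=\min\{\sqrt m,\Delta\}$. By
\eqref{eq:independent} and Lemma~\ref{lem:critical}, $\E[\min\{s,\Sigma\}]$ has
order $s$ for $s\leq s_0$, and order $\min\{\sqrt m\log s,m\}$ for $s\geq s_0$. By
\eqref{eq:layer},
\[
 \E[\Sigma^q]\asymp s_0^q(1+D/\log m)\asymp m^{q/2}(\log m+D)^q.
\]

Finally let $v>1$ and $\eps=\alpha q-1$. If $q\geq(1+q_c)/2$, then
\eqref{eq:decorrelation} and Lemma~\ref{lem:additive} give
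$\E[\Sigma^q]\asymp\sum_l\E[W_l^q]\asymp2^{\eps^2m}$. For smaller $q$, put
$\Pi=\sum_{l\leq m}\pi_l$. By Lemma~\ref{lem:super}(iii), $\Pi(y)\ll e^{-y}$ for
$y\geq0$. Summing the lower bound of Lemma~\ref{lem:super}(ii) over
$C(1+y)^2\leq l\leq m$ gives $\Pi(y)\gg e^{-y}$ for $0\leq y\leq c\sqrt m$. As
$\Sigma\geq W_0=1$, \eqref{eq:layer} and \eqref{eq:independent} yield
\[
 \E[\Sigma^q]\asymp1+q\int_0^\infty\Pi(y)e^{(1+\eps)y}dy.
\]
If $\eps\geq0$, extending the integral to $\R$ adds
$O(\sum_{l\geq1}l^{-3/2}\log^2(2l))=O(1)$, by Lemma~\ref{lem:super}(ii). Thus
\[
 \E[\Sigma^q]\asymp\sum_l\E[W_l^q]\asymp2^{\eps^2m}\min\{\sqrt m,1/\eps\}.
\]
If $\eps<0$, the bounds on $\Pi$ and the inequality
$\E[\Sigma^q]\leq\E[\Sigma^{q_c}]\ll\sqrt m$ give
$\E[\Sigma^q]\asymp\min\{\sqrt m,1/|\eps|\}$.
\end{proof}

We record the regularity of $\Psi_q$ for later use. For $\tau,\tau'\geq2$,
\begin{equation}\label{eq:regular}
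 \Psi_q(\tau')\ll e^{Cq|\tau-\tau'|}\Psi_q(\tau),\qquad
 e^{-Cq\tau}\ll\Psi_q(\tau)\ll e^{Cq\tau}.
\end{equation}
For $q\gg1$, this holds because each defining expression changes by a bounded
factor when $\tau$ moves by at most one. For small $q$, the last assertion of
Lemma~\ref{lem:origin}, or \eqref{eq:omega-deg}, shows that $\Psi_q$ is comparable
to a sum of two $q$-th powers of fixed functions $e^{a\tau}\tau^b(\log\tau)^{b'}$.

\section{The Euler-product estimate}

For $\eta>-1/2$, Parseval's identity \cite[(5.26)]{MV07} reads
\[
 J_y(\eta):=\int_1^\infty|T_y(u)|^2\frac{du}{u^{2+2\eta}}
 =\frac1{2\pi}\int_\R\frac{|F_y(1/2+\eta+it)|^2}{|1/2+\eta+it|^2}\,dt.
\]

\begin{proposition}\label{prop:euler}
Let $\eta\geq-1/\log y$, and suppose that $L:=\min\{\log y,1/|\eta|\}$ is large. Then
\[
 \E[J_y(\eta)^q]\asymp L^q\,\Psi_q(\log L).
\]
\end{proposition}

\begin{proof}
Let $2^m\leq L<2^{m+1}$, and apply Lemma~\ref{lem:replacement} with
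$\sigma=1/2+\eta$. Mertens' estimates give $P(t)=P_m(t)+O(1)$ for all $t$. Hence
\[
 L^{-q}\,\E[J_y(\eta)^q]\asymp\E[\M(G,\nu)^q],\qquad
 d\nu(t):=2^{(v-1)m}e^{2\Re(\kappa P_m(2t))}\frac{dt}{1+t^2}.
\]
Reflection in $t$ only conjugates $\rho$ and $\kappa$, so we may restrict to
$t\geq0$. Since $2\Re\kappa=\mu+w-v+2$, Lemmas~\ref{lem:primes} and~\ref{lem:model}
and Proposition~\ref{prop:origin} show that $[0,1]$ contributes
$\asymp\Phi_q(\tau_m)+\Omega_q(\tau_m)$.

Let $Z_N$ be the mass of $[N,N+1]$, and put $Z=\sum_{N\geq1}Z_N$ and $M=M_m$. As
$\Phi_q\ll\Phi_q^*$, it remains to prove that
\begin{equation}\label{eq:outer}
 \E[Z^q]\asymp\Phi_q^*(\tau_m).
\end{equation}
On $[N,N+1]$, the covariance \eqref{eq:cov} is $2v\ell_m(t-t')+O(\Lambda(2N))$. By
Lemma~\ref{lem:kahane}(i),
\begin{equation}\label{eq:one-interval}
 \E[\phi(Z_N)]=e^{O(\Lambda(2N))}\,\E[\phi(M/N^2)]
\end{equation}
if $\phi$ is admissible or $\phi(u)=u^q$. In particular $\E[Z^q]\gg\E[M^q]$. For
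$q\geq q_1$ with $q_1>1/2$ fixed, the reverse bound follows from
Lemma~\ref{lem:primes} and subadditivity or Minkowski's inequality. If $v<4$, we
take $q_1<\min\{1,q_c\}$. Then $\Phi_q\asymp\Phi_{q_1}^{q/q_1}$ for $q\leq q_1$, and
Jensen's inequality completes the proof of \eqref{eq:outer}. We may therefore
assume that $v\geq4$ and $q\leq3/4$.

Fix $s>0$, and put $\phi(u)=\min\{1,u/s\}$, $p_N=\E[\phi(M/N^2)]$ and
\[
 \Theta(s):=\sum_{N\geq1}p_N\asymp\E\big[\min\{M/s,\sqrt{M/s}\}\big].
\]
We claim that
\begin{equation}\label{eq:outer-tail}
 \E[\phi(Z)]\asymp\min\{1,\Theta(s)\}.
\end{equation}
We have $p_N\asymp p_T$ for $T\leq N\leq2T$. So dyadic summation with
\eqref{eq:one-interval} and Lemma~\ref{lem:primes} gives the upper bound. The same
lemma shows that $\Lambda(2N)\ll1$ for at least half of the even $N$ in every dyadic
range. Hence $U:=\sum_{2\mid N}\phi(Z_N)$ has mean $\asymp\Theta(s)$. For even
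$N>N'$, \eqref{eq:cov} and Lemma~\ref{lem:kahane}(ii) give
\[
 \E[\phi(Z_N)\phi(Z_{N'})]\leq
 e^{C(\Lambda(N-N'-1)+\Lambda(N+N')+\Lambda(2N)+\Lambda(2N'))}p_Np_{N'}.
\]
Sum dyadically over $N$, using H\"older's inequality and Lemma~\ref{lem:primes},
and then over $N'$. We find that $\E[U^2]\ll\Theta(s)+\Theta(s)^2$. Since
$\phi(Z)\geq\min\{1,U\}$, the claim follows from \eqref{eq:second}.

Put $s_0=\E[M^{1/2}]^2$ and $R=\log(M/s_0)$. Then $\Theta(s_0)\asymp1$, because
$\E[M^{1/2};M\geq s_0/4]\geq\sqrt{s_0}/2$. By \eqref{eq:layer},
\eqref{eq:outer-tail} and direct integration in $s$,
\begin{equation}\label{eq:outer-moment}
\begin{split}
 \E[Z^q]&\asymp s_0^q+q\int_{s_0}^\infty\Theta(s)s^{q-1}ds\\
 &\asymp s_0^q+qs_0^{q-q^*}\,\E\big[M^{q^*}\min\{1+R_+,|2q-1|^{-1}\}\big].
\end{split}
\end{equation}
Let $m^*=\sqrt m$ if $v=4$, and $m^*=m$ if $v>4$. We show that $1+R_+$ may be
replaced by $m^*$ in \eqref{eq:outer-moment}, which gives \eqref{eq:outer}.

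Let $\widetilde\PP$ be the probability measure with density $e^{R/2}$. For
$0\leq h\leq1/2$, Proposition~\ref{prop:local} gives
\[
 \widetilde\E[e^{hR}]=\frac{\E[M^{1/2+h}]}{\E[M^{1/2}]^{1+2h}}\asymp\begin{cases}
 2^{4h^2m}(1+h\sqrt m)m^h&\text{if }v=4,\\
 2^{((v/2-2)h+vh^2)m}&\text{if }v>4.\end{cases}
\]
For a large constant $A$ and all large $m$, we thus have
$\widetilde\E[e^{AR/m^*}]\geq2e$ and $\widetilde\E[e^{2AR/m^*}]\ll1$. By the
Paley--Zygmund inequality, $\widetilde\PP(R\geq m^*/A)\gg1$. Further weighting by
the nondecreasing function $M^{q^*-1/2}$ can only increase this probability. So
$\E[M^{q^*};R\geq m^*/A]\gg\E[M^{q^*}]$, which proves the lower bound.

The upper bound is trivial if $|2q-1|\geq1/m^*$. Otherwise
$q^*-1/2\leq1/m^*$, and $1+R_+\leq m^*(1+e^{R/m^*})$ gives
\[
 \E[M^{q^*}(1+R_+)]\ll m^*s_0^{q^*}\,\widetilde\E[1+e^{2R/m^*}]
 \ll m^*s_0^{q^*}\leq m^*\,\E[M^{q^*}].\qedhere
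\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Upper bound}

Put $\tau=\log\log x$ and $q'=\min\{q,1\}$. By \eqref{eq:regular}, for any fixed $C$,
\begin{equation}\label{eq:errors}
 \big((\log x)^C/H\big)^q=o(\Psi_q(\tau))\qquad\text{uniformly for }1/\tau\leq q\leq Q.
\end{equation}
As in \cite{HarperLow}, we split the sum according to the size of the largest prime
factor. The first range is made to depend on $q$, which keeps the estimate uniform
as $q\to0$.

\begin{proposition}\label{prop:upper}
For large $x$ and $1/\tau\leq q\leq Q$, we have $\E[|S(x)|^{2q}]\ll x^q\Psi_q(\tau)$.
\end{proposition}

\begin{proof}
Let $y_0=x$ and $\log y_j=q'e^{-j}\log x$ for $j\geq1$, and let $K$ be the first
index with $\log y_K\leq\sqrt{\log x}$. Put
$\widetilde T_y(u)=H\int_0^{1/H}T_y(ue^{-s})\,ds$. Then
\[
 \widetilde T_x(x)=\widetilde T_{y_K}(x)+\sum_{j=1}^KS_j,\qquad
 S_j:=\sum_{n\in\mathcal A(y_j,y_{j-1})}\X(n)\widetilde T_{y_j}(x/n).
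\]
By Lemma~\ref{lem:hyper} and \eqref{eq:negligible},
\[
 \|S(x)-\widetilde T_x(x)\|_{2Q}^2+\|\widetilde T_{y_K}(x)\|_{2Q}^2\ll x(\log x)^C/H,
\]
which is negligible by \eqref{eq:errors}.

Fix $j$, put $\delta=1/\log y_{j-1}$, and let $\E'$ denote expectation conditional
on the primes up to $y_j$. Note that $\log y_{j-1}/\log y_j\leq e/q'$. We apply
Lemma~\ref{lem:hyper}, the Cauchy--Schwarz inequality in $s$, the substitution
$u=xe^{-s}/n$, and \eqref{eq:rough}. This gives
\begin{align*}
 \E'[|S_j|^{2Q}]^{1/Q}&\ll(1/q')^CH\int_1^\infty|T_{y_j}(u)|^2
 \sum_{\substack{n\in\mathcal A(y_j,y_{j-1})\\xe^{-1/H}/u\leq n\leq x/u}}\varpi(n)\,\frac{du}u\\
 &\ll(1/q')^C\frac{x^{1-2\delta}}{\log y_j}\,J_{y_j}(-\delta).
\end{align*}
We have $(1/q')^{Cq}\ll1$, and $q\delta\log x\geq e^{j-1}$ for $j\geq2$. Jensen's
inequality, Proposition~\ref{prop:euler} and \eqref{eq:regular} therefore yield
\[
 \E[|S_j|^{2q}]\ll x^q\exp(-e^{j-1})\Psi_q(\log\log y_j)
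 \ll x^q\exp(Cj-e^{j-1})\Psi_q(\tau).
\]
Now sum over $j$, by subadditivity if $2q\leq1$ and by Minkowski's inequality
otherwise.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Lower bound}

We use two devices from \cite{HarperLow}: the isolation of the primes above
$\sqrt x$, and the comparison of two shifts of the Euler product.

\begin{proposition}\label{prop:lower}
For large $x$ and $1/\tau\leq q\leq Q$, we have $\E[|S(x)|^{2q}]\gg x^q\Psi_q(\tau)$.
\end{proposition}

\begin{proof}
Write
\[
 S(x)=T_{\sqrt x}(x)+\sum_{\sqrt x<p\leq x}\X(p)S(x/p),\qquad
 \mathcal V:=\sum_{\sqrt x<p\leq x}|S(x/p)|^2.
\]
Condition on the primes up to $\sqrt x$. The remaining $\X(p)$ are independent,
centered and bounded. So $S(x)$ has conditional second moment
$|T_{\sqrt x}(x)|^2+v\mathcal V$, and its conditional fourth moment is at most a
constant times the square of this. The Paley--Zygmund inequality gives
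$\E[|S(x)|^{2q}]\gg\E[\mathcal V^q]$.

Next put
\[
 \mathcal R:=\sum_{\sqrt x<p\leq x}H\int_0^{1/H}|S(x/p)-S(xe^{-s}/p)|^2ds,\qquad
 I:=\int_1^{x^{1/4}}|S(u)|^2\frac{du}{u^2}.
\]
By Minkowski's inequality, Lemma~\ref{lem:hyper} and \eqref{eq:negligible},
\[
 \|\mathcal R\|_Q\ll(\log x)^C\sum_{p>\sqrt x}\ \sum_{xe^{-1/H}\leq pn\leq x}\varpi(pn)
 \ll x(\log x)^C/H.
\]
For $1\leq u\leq x^{1/4}$, the interval $[xe^{-1/H}/u,x/u]$ contains
$\gg x/(uH\log x)$ primes, by the prime number theorem with its classical error
term. Hence
\[
 \frac x{\log x}I\ll\sum_{\sqrt x<p\leq x}H\int_0^{1/H}|S(xe^{-s}/p)|^2ds
 \leq2\mathcal V+2\mathcal R.
\]
By \eqref{eq:errors}, it suffices to prove that $\E[I^q]\gg(\log x)^q\Psi_q(\tau)$.

Let $V=A/q'$, where $A\geq1$ is a constant. Splitting at $u=x^{1/4}$ gives
\[
 J_x(V/\log x)\leq I+e^{-V/2}J_x(0).
\]
Apply Proposition~\ref{prop:euler} with $L=(\log x)/V$ and with $L=\log x$, and use
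\eqref{eq:regular}. We obtain
\[
 \E[I^q]\geq\big(cA^{-C}-Ce^{-A/2}\big)(\log x)^q\,\Psi_q(\tau),
\]
with $c,C$ independent of $A$. A large value of $A$ completes the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Only $0<q<1/\tau$ remains. By \eqref{eq:regular}, $\Psi_q(\tau)\asymp1$ for
$q\leq2/\tau$. Propositions~\ref{prop:upper} and~\ref{prop:lower} thus show that
$Y=|S(x)/\sqrt x|^{2/\tau}$ has $\E[Y]\asymp\E[Y^2]\asymp1$. By the inequalities of
Jensen and Paley--Zygmund, $\E[Y^{q\tau}]\asymp1$ uniformly for $0<q\tau<1$.
\end{proof}

\section{Harper's order and the centering condition}\label{sec:further}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
If $v>1$, then $\Psi_1(\tau)\gg e^{(v-1)\tau}$. If $v<1$, then
$\Psi_{1/2}(\tau)\asymp e^{a\tau}\tau^b$ for some $a\in\R$ and $b\in\{0,1/2,1\}$,
which is never of order $\tau^{-1/4}$. If $v=1$ and
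$\gamma(1)=2\Re\kappa-1\geq0$, then $\Psi_1(\tau)\gg\tau$. In each case
\eqref{eq:harper} fails.

Now let $v=1$ and $\Re\kappa\leq1/2-\delta$. For $q\leq1$, we have
$\gamma(q)\leq q\gamma(1)\leq-2\delta q$. Subadditivity for $q\geq1/2$, and Jensen's
inequality for $q<1/2$, give $\E[Y_m^q]\asymp_\delta\E[M_m^q]$. Likewise
$\Psi_q\asymp_\delta\Phi_q$. So Proposition~\ref{prop:origin} and
\eqref{eq:regular} hold with constants depending only on $\delta$. All other steps
are uniform in $\rho$ and $\kappa$, which are $O_d(1)$.
\end{proof}

When the values at primes are not centered, the partial sum has a main term.

\begin{proposition}\label{prop:mean}
Let $\X$ be a random multiplicative function of degree $d$ with
$z:=\E[h_1]\notin\{0,-1,-2,\dots\}$. For large $x$ and $0\leq q\leq Q$,
\[
 \E[|S(x)|^{2q}]\asymp\big(x(\log x)^{\Re z-1}\big)^{2q},
\]
with constants depending on $Q$ and the local law.
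\end{proposition}

\begin{proof}
Write $\X=\X_0*d_z$, where $\X_0$ has parameters $c_k(p)-z$. It has degree $2d$ and
is centered at primes. Then
\[
 \frac{S(x)}{x(\log x)^{z-1}}=\sum_nb_n(x)\X_0(n),\qquad
 b_n(x):=\frac1{x(\log x)^{z-1}}\sum_{k\leq x/n}d_z(k).
\]
The Selberg--Delange estimate \cite[Theorem~7.17]{MV07} states that
\[
 \sum_{k\leq u}d_z(k)=u(\log u)^{z-1}\big(1/\Gamma(z)+O(1/\log u)\big)\qquad(u\geq2).
\]
Hence $b_n(x)\to1/(n\Gamma(z))$ as $x\to\infty$, and $b_n(x)\ll n^{-7/8}$. Since
$\sum_n\varpi_1(n)n^{-7/4}<\infty$, Lemma~\ref{lem:hyper} with $\vartheta=1$, whose
proof does not need $v>0$, shows that the normalized sum converges in $L^{2Q}$ to
\[
 \frac1{\Gamma(z)}\sum_n\frac{\X_0(n)}n
 =\frac1{\Gamma(z)}\exp\Big(\sum_p\sum_{k\geq1}\frac{c_k(p)-z}{kp^k}\Big).
\]
The series over $p$ converges almost surely, so the limit is almost surely nonzero.
This gives the estimate for $q\geq1/2$. The inequalities of Jensen and
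Paley--Zygmund extend it to smaller $q$.
\end{proof}

\end{document}
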